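# The critical conformal fundamental form by finitely many Ricci corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blitz and Gover proved that a hypersurface in a conformal manifold of even dimension $d$ carries a natural, conformally invariant, trace-free symmetric 2-tensor of weight $3-d$ and transverse order $d-1$. We give a short local proof. Starting from the singular Yamabe metric, we add an explicit combination of the metric and its Ricci tensor, and do this $(d-2)/2$ times. Each step removes one odd term from the boundary expansion. The trace-free part of the next odd coefficient is the invariant.

## 1. Introduction

Let $(M,g)$ be a Riemannian manifold of even dimension $d=n+1\ge4$. Let $\Sigma$ be a hypersurface with a chosen unit normal, induced metric $\bar g$ and signed distance function $t$. We write $q^\top$ for the pullback of a tensor $q$ to $\Sigma$, and $\operatorname{tf}$ for the $\bar g$-trace-free part.

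A tensor on $\Sigma$ is *natural* if it is invariant under isometries preserving the chosen normal, and its components in Fermi coordinates are universal polynomials in $\bar g^{ij}$ and the derivatives of $g_{ij}$ along $\Sigma$. By classical invariant theory, such a tensor is a linear combination of contractions of the metric, the normal, and covariant derivatives of the curvature and the second fundamental form; see [GK].

**Theorem.** *There is a natural trace-free symmetric 2-tensor $T[g]$ on $\Sigma$ with the following properties.*

**(a)** *$T[\Omega^2g]=(\Omega|_\Sigma)^{3-d}\,T[g]$ for every smooth function $\Omega>0$.*

**(b)** *For every metric $g$ and every smooth symmetric 2-tensor $q$,*
$$T[g+t^{d-1}q]=T[g]+\operatorname{tf}q^\top .$$

**(c)** *Suppose that on $\{t>0\}$ the conformal class of $g$ contains a smoothly conformally compact Einstein metric with normal form $r^{-2}(dr^2+\bar g+rh_1+r^2h_2+\cdots)$. Then $T[g]=h_{d-1}$.*

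By (a), $T$ is a conformally invariant section of $\odot^2_\circ T^*\Sigma[3-d]$. By (b), it is unchanged by perturbations of $g$ vanishing to order greater than $d-1$ along $\Sigma$, and it is changed by some perturbations of order $d-1$. In other words, it has *transverse order* $d-1$. Thus (a) and (b) give the main theorem of Blitz and Gover [BG, Theorem 1.1]. Part (c) identifies $(d-1)!\,T$ with the Poincaré–Einstein Dirichlet-to-Neumann tensor, which gives their Theorem 1.2.

**Previous results.** Conformal fundamental forms were introduced by Blitz, Gover and Waldron [BGW], whose fourth fundamental form settles the case $d=4$. Blitz, Gover, Kopiński and Waldron [BGKW] constructed the invariant in all even dimensions for Poincaré–Einstein structures, and asked whether it extends to arbitrary embeddings.

Blitz and Gover [BG] answered this question, and theirs is the only earlier general proof I know. They extract the tensor from the boundary term in the variation of a conformally invariant action. The action comes from the Graham–Hirachi variation formula for $Q$-curvature, Alexakis's decomposition theorem and ambient-metric invariant theory. The boundary term is then separated into invariant pieces using high-order normal operators built in tractor calculus.

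**What is new.** The contribution here is a construction that needs none of these tools. For a metric $\gamma$, put
$$E(\gamma)=\operatorname{Ric}(\gamma)+n\gamma,\qquad S(\gamma)=\operatorname{tr}_\gamma E(\gamma).$$
For odd $k$ with $1\le k<n$, define
$$\Phi_k\gamma=\gamma-\frac{2}{k(n-k)}\left(E(\gamma)-\frac{S(\gamma)}{(k+1)(n+1-k)}\,\gamma\right).\tag{1}$$
Let $\gamma$ be an approximate singular Yamabe metric in the conformal class of $g$. The invariant is
$$T[g]=\operatorname{tf}h_n(\Phi\gamma,\bar g),\qquad \Phi=\Phi_{n-2}\circ\cdots\circ\Phi_3\circ\Phi_1,\tag{2}$$
where $h_n$ is the $n$th coefficient of the normal form.

The construction works because $E$ responds to a trace-free tangential perturbation of order $m$ with the factor $m(n-m)/2$. This factor is nonzero for $0<m<n$, so the lower odd coefficients can be cancelled. It vanishes for $m=n$, so a perturbation of order $n$ passes unchanged through every step.

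Section 2 proves four standard lemmas, so that the paper is self-contained. The new step is Proposition 5. The proofs use only Taylor expansion, the conformal change formula for the Ricci tensor, and local solvability of noncharacteristic first-order equations.

## 2. Four standard lemmas

We work near a point of $\Sigma$ and shrink neighbourhoods freely. If $\Sigma$ is a boundary, we extend $g$ smoothly across it; the result will depend only on the jet of $g$ along $\Sigma$. Defining functions are positive on the side of the chosen normal, and $O(r^m)$ means $r^m$ times a smooth tensor. A tensor on $\Sigma$ is regarded as a tensor along $\Sigma$ that annihilates the normal, and is extended off $\Sigma$ arbitrarily.

A metric $\gamma$ on the complement of $\Sigma$ is *asymptotically hyperbolic* (AH) if, for a defining function $r$, the tensor $r^2\gamma$ extends to a smooth metric with $|dr|_{r^2\gamma}=1$ on $\Sigma$. This condition does not depend on $r$. The metrics $(r^2\gamma)^\top$ are the *boundary metrics* of $\gamma$.

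### The normal form

Let $\gamma$ be AH, and take coordinates $(r,x^1,\dots,x^n)$ with $r$ a defining function. New coordinates $\hat r=e^\omega r$ and $\hat x^i$ put $\gamma$ in the form $\hat r^{-2}(d\hat r^2+h_{ij}\,d\hat x^id\hat x^j)$ exactly when
$$2\langle dr,d\omega\rangle+r|d\omega|^2=\frac{1-|dr|^2}{r},\qquad \langle dr+r\,d\omega,\,d\hat x^i\rangle=0,\tag{3}$$
with inner products taken in $r^2\gamma$. These first-order equations have smooth coefficients and are noncharacteristic along $\Sigma$. Solved in turn, they have unique solutions with $\omega|_\Sigma$ prescribed and $\hat x=x$ on $\Sigma$.

Thus each boundary metric $\bar g$ determines *normal coordinates* [GL], in which
$$\gamma=r^{-2}\big(dr^2+h(r)\big),\qquad h(r)\sim\bar g+rh_1+r^2h_2+\cdots .$$
The coefficients $h_j=h_j(\gamma,\bar g)$ are symmetric 2-tensors on $\Sigma$.

**Lemma 1.** *Let $(r,x)$ be normal coordinates for $(\gamma,\bar g)$. Let $\gamma'=\gamma+r^{m-2}q$, with $m\ge1$ and $q$ smooth and symmetric, and put $u=q(\partial_r,\partial_r)|_\Sigma$. Then $h_j(\gamma',\bar g)=h_j(\gamma,\bar g)$ for $j<m$, and*
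$$h_m(\gamma',\bar g)=h_m(\gamma,\bar g)+q^\top+\frac um\,\bar g .$$

*Proof.* In the metric $r^2\gamma'$ we have $|dr|^2=1-ur^m+O(r^{m+1})$ and $\langle dr,dx^i\rangle=O(r^m)$. Solving (3) order by order with $\omega|_\Sigma=0$ gives
$$\omega=\frac{u}{2m}r^m+O(r^{m+1}),\qquad \hat r=r+O(r^{m+1}),\qquad \hat x=x+O(r^{m+1}).$$
Hence $\partial/\partial\hat x^i=\partial/\partial x^i+O(r^{m+1})$. The tangential part of $\hat r^2\gamma'=e^{2\omega}r^2\gamma'$ in the new coordinates is therefore
$$h(\hat r)+\hat r^m\Big(q^\top+\frac um\,\bar g\Big)+O(\hat r^{m+1}).\qquad\square$$

Given coordinates $(r,x)$ with $r$ a defining function, call a tensor *even* if it is invariant under the reflection $\iota(r,x)=(-r,x)$. The next lemma is a form of the parity argument in [Gr, Gu, BMW].

**Lemma 2.** *Let $\gamma_0$ be an AH metric that is even in coordinates $(r,x)$, not necessarily normal. Let $\gamma=\gamma_0+r^{k-2}q$, with $k\ge1$ odd and $q$ smooth and symmetric. Put $\bar g=(r^2\gamma)^\top$ and $u=q(\partial_r,\partial_r)|_\Sigma$. Then, for every $f\in C^\infty(\Sigma)$, we have $h_j(\gamma,e^{2f}\bar g)=0$ for odd $j<k$, and*
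$$h_k(\gamma,e^{2f}\bar g)=e^{(2-k)f}\Big(q^\top+\frac uk\,\bar g\Big).$$

*Proof.* Let $(\hat r,\hat x)$ be normal coordinates for $(\gamma_0,e^{2f}\bar g)$. Uniqueness gives $\hat r\circ\iota=-\hat r$ and $\hat x\circ\iota=\hat x$. So $\gamma_0$ is also even in these coordinates, and $h_j(\gamma_0,e^{2f}\bar g)=0$ for all odd $j$.

Along $\Sigma$ we have $\hat r/r=e^f$ and $\partial_{\hat r}=e^{-f}\partial_r$. Now apply Lemma 1 to $\gamma=\gamma_0+\hat r^{k-2}\hat q$, where $\hat q=(r/\hat r)^{k-2}q$. $\square$

For odd $k$, say that $\gamma$ is *even below $k$* if $h_j(\gamma,\bar g)=0$ for all odd $j<k$. In normal coordinates this means
$$r^2\gamma=r^2\gamma_0+r^kh_k+O(r^{k+1}),\qquad r^2\gamma_0=dr^2+\sum_{j<k,\ j\text{ even}}r^jh_j,\tag{4}$$
where $h_0=\bar g$. Lemma 2 shows that the condition does not depend on $\bar g$, and that it implies
$$h_k(\gamma,e^{2f}\bar g)=e^{(2-k)f}h_k(\gamma,\bar g).\tag{5}$$

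### Curvature

For a metric $g$ and a defining function $\sigma$, the conformal change formula for the Ricci tensor and its trace read
$$\sigma^2E(\sigma^{-2}g)=\sigma^2\operatorname{Ric}(g)+(n-1)\sigma\nabla^2\sigma+\big(\sigma\Delta\sigma+n(1-|d\sigma|^2)\big)g,\tag{6}$$
$$S(\sigma^{-2}g)=\sigma^2\operatorname{Scal}(g)+2n\,\sigma\Delta\sigma+n(n+1)(1-|d\sigma|^2).\tag{7}$$
Here $\nabla$, $\Delta=\operatorname{tr}\nabla^2$ and the norm refer to $g$.

In particular, $r^2E(\gamma)$ and $S(\gamma)$ are $O(r)$ for every AH metric $\gamma$. It follows that $r^2\Phi_k\gamma=r^2\gamma+O(r)$. So $\Phi_k\gamma$ is an AH metric near $\Sigma$, with the same boundary metrics and normal direction as $\gamma$.

The following computation underlies the Fefferman–Graham expansion [FG, GL].

**Lemma 3.** *Let $(r,x)$ be normal coordinates for $(\gamma,\bar g)$. Let $v$ be a symmetric 2-tensor on $\Sigma$, and put $\tau=\operatorname{tr}_{\bar g}v$. If $r^2\gamma'=r^2\gamma+r^mv+O(r^{m+1})$ with $m\ge1$, then*
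$$r^2\big(E(\gamma')-E(\gamma)\big)=\tfrac m2\,r^m\big[(n-m)v+\tau\bar g+(2-m)\tau\,dr^2\big]+O(r^{m+1}),$$
$$S(\gamma')-S(\gamma)=m(n+1-m)\,\tau\,r^m+O(r^{m+1}).$$

*Proof.* Let $\delta$ denote the change on passing from $r^2\gamma$ to $r^2\gamma'$, and let the index $0$ refer to $r$. Modulo $O(r^m)$, the only changes in the Christoffel symbols are
$$\delta\Gamma^0_{ij}=-\tfrac m2r^{m-1}v_{ij},\qquad \delta\Gamma^i_{0j}=\delta\Gamma^i_{j0}=\tfrac m2r^{m-1}v^i{}_j .$$
Modulo $O(r^{m-1})$, only their $r$-derivatives contribute to $\delta\operatorname{Ric}$. Hence, modulo $O(r^{m+1})$,
$$r^2\,\delta\operatorname{Ric}=-\tfrac{m(m-1)}2r^m(v+\tau\,dr^2),\qquad r\,\delta(\nabla^2r)=\tfrac m2r^mv,$$
$$r\,\delta(\Delta r)=\tfrac m2r^m\tau,\qquad \delta|dr|^2=0 .$$
Substituting in (6) with $\sigma=r$ gives the first formula. The second is its trace. The change in the inverse metric contributes only $O(r^{m+1})$ to that trace, because $r^2E=O(r)$. $\square$

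The last lemma is the formal solution of the singular Yamabe problem [ACF, GW].

**Lemma 4.** *The conformal class of $g$ contains an AH metric $\gamma$ with $S(\gamma)=O(t^{n+1})$. The tensor $t^2\gamma$ is unique modulo $O(t^{n+1})$.*

*Proof.* The AH metrics in the class are $\sigma^{-2}g$ with $\sigma=t+O(t^2)$, and all have $S=O(t)$. By (7), adding $a\,t^{j+1}$ to $\sigma$, with $a$ smooth and $j\ge1$, changes $S$ by
$$-2n(j+1)(n+1-j)\,a\,t^j+O(t^{j+1}).$$
The constant is nonzero for $1\le j\le n$. So the vanishing of the coefficients of $t,\dots,t^n$ in $S$ can be arranged successively, and it determines the coefficients of $t^2,\dots,t^{n+1}$ in $\sigma$. $\square$

We call such a metric $\gamma$ *admissible* for $g$. Admissibility depends only on the conformal class of $g$.

## 3. Removing the odd terms

Up to its scalar term, $\Phi_k$ is an Euler step of length $1/(k(n-k))$ for the normalized Ricci flow $\dot\gamma=-2E(\gamma)$. That flow preserves partial evenness [BMW]. We show that a step of this particular length improves it. A scalar analogue is the iteration of Gover and Waldron [GW], which improves an approximate singular Yamabe solution using a multiple of its own error.

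**Proposition 5.** *Let $\gamma$ be AH, and let $k$ be odd with $1\le k<n$.*

**(i)** *If $\gamma$ is even below $k$, then $\Phi_k\gamma$ is even below $k+2$.*

**(ii)** *Let $r$ be a defining function and $v$ a trace-free symmetric 2-tensor on $\Sigma$. If $r^2\gamma'=r^2\gamma+r^nv+O(r^{n+1})$, then*
$$r^2\Phi_k\gamma'=r^2\Phi_k\gamma+r^nv+O(r^{n+1}).$$

*Proof.* (i) Write $\gamma$ as in (4), and put $v=h_k$ and $\tau=\operatorname{tr}_{\bar g}v$. Since $\Phi_k$ commutes with diffeomorphisms and $\gamma_0$ is even, $\Phi_k\gamma_0$ is even.

Apply Lemma 3 with $m=k$ to compare $\gamma$ with $\gamma_0$, and recall that $S=O(r)$. This gives $\Phi_k\gamma=\Phi_k\gamma_0+r^{k-2}q$, where along $\Sigma$
$$\begin{aligned}
q&=v-\frac1{n-k}\Big[(n-k)v+\tau\bar g+(2-k)\tau\,dr^2-\frac{2\tau}{k+1}(dr^2+\bar g)\Big]\\[2pt]
&=\frac{(k-1)\,\tau}{(k+1)(n-k)}\,\big(k\,dr^2-\bar g\big).
\end{aligned}$$
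Thus $q^\top+\frac1k\,q(\partial_r,\partial_r)\,\bar g=0$ on $\Sigma$. By Lemma 2, $h_j(\Phi_k\gamma,\bar g)=0$ for all odd $j\le k$.

(ii) Changing the defining function only rescales $v$, in the same way in the hypothesis and the conclusion. So we may use normal coordinates for $\gamma$. Lemma 3 with $m=n$ and $\tau=0$ shows that $r^2E$ and $S$ change by $O(r^{n+1})$. Since $S=O(r)$, the product $S\,r^2\gamma$ also changes by $O(r^{n+1})$. The claim now follows from (1). $\square$

## 4. Proof of the theorem

Choose an admissible metric $\gamma=\sigma^{-2}g$ and define $T[g]$ by (2). It is symmetric and trace-free.

**Independence of the choice.** Let $v$ be a trace-free symmetric 2-tensor on $\Sigma$. Apply Proposition 5(ii) to each factor of $\Phi$, and then apply Lemma 1. Since the normal defining function of $(\Phi\gamma,\bar g)$ is $t+O(t^2)$, we obtain
$$t^2\gamma'=t^2\gamma+t^nv+O(t^{n+1})\quad\Longrightarrow\quad h_n(\Phi\gamma',\bar g)=h_n(\Phi\gamma,\bar g)+v.\tag{8}$$
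The case $v=0$, together with Lemma 4, shows that $T[g]$ does not depend on the choice of $\gamma$. The local definitions therefore agree on overlaps, and $T$ commutes with diffeomorphisms that preserve $\Sigma$ and its chosen side.

**Naturality.** Use Fermi coordinates $(t,x)$ for $g$. Call a Taylor series in $t$ *polynomial* if its coefficients are universal polynomials in $\bar g^{ij}$ and the derivatives of $g_{ij}$ along $\Sigma$. Each stage of the construction preserves this property.

- The recursion in Lemma 4 divides only by nonzero constants, and $\sigma/t=1+O(t)$. Taking the undetermined coefficients of $\sigma$ to be zero makes $t^2\gamma$ polynomial.
- Each metric in the iteration, multiplied by $t^2$, equals $dt^2+\bar g$ along $\Sigma$. If it is polynomial, so is its inverse. By (1) and (6), so is the next metric.
- Equations (3), for $t^2\Phi\gamma$ and with $\omega|_\Sigma=0$, determine the coefficients of $\omega$ and $\hat x-x$ recursively, again dividing only by nonzero constants. This coordinate change is the identity modulo $O(t^2)$, so inverting it and substituting preserve polynomiality.

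Hence the components of $T$ are universal polynomials, and $T$ is natural.

**Proof of (a).** Every AH metric is even below $1$. Since $n$ is odd, Proposition 5(i) for $k=1,3,\dots,n-2$ shows that $\Phi\gamma$ is even below $n$. The same $\gamma$ is admissible for $\Omega^2g$, so only the boundary metric changes in (2). By (5),
$$T[\Omega^2g]=(\Omega|_\Sigma)^{2-n}\,T[g],$$
and $2-n=3-d$.

**Proof of (b).** First suppose that along $\Sigma$ the tensor $q$ equals a trace-free tensor $v$ on $\Sigma$, possibly zero. Put $\gamma'=\sigma^{-2}(g+t^nq)$. Lemma 3 gives $S(\gamma')=S(\gamma)+O(t^{n+1})$, so $\gamma'$ is admissible for $g+t^nq$. Then (8) gives
$$T[g+t^nq]=T[g]+v.$$
This already shows that $T$ has transverse order exactly $n=d-1$.

For general $q$, put $v=\operatorname{tf}q^\top$. There are a function $f$ and a vector field $X$ such that, along $\Sigma$,
$$q=v+fg+dt\otimes X^\flat+X^\flat\otimes dt .$$
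The local diffeomorphism given in coordinates by $\psi(z)=z+t^{n+1}X/(n+1)$ fixes $\Sigma$ pointwise, and
$$g+t^nq=(1+ft^n)\,\psi^*(g+t^nv)+O(t^{n+1}).$$
The error term does not affect $T$, by the case just treated. Neither does $\psi$, and by (a) neither does the factor $1+ft^n$. So $T[g+t^nq]=T[g+t^nv]=T[g]+v$.

**Proof of (c).** Take $\gamma$ to be the Einstein metric, with its compactification extended smoothly across $\Sigma$ within the conformal class. On $\{t>0\}$ we have $E(\gamma)=0$. So $\gamma$ is admissible, and every $\Phi_k$ fixes it on that side. Hence $\gamma$ is even below $n$, and $T[g]=\operatorname{tf}h_n(\gamma,\bar g)$.

Write $\gamma$ as in (4) with $k=n$. On $\{r\ge0\}$, Lemma 3 gives
$$0=S(\gamma)=S(\gamma_0)+n\,(\operatorname{tr}_{\bar g}h_n)\,r^n+O(r^{n+1}).$$
Since $S(\gamma_0)$ is even and $n$ is odd, $\operatorname{tr}_{\bar g}h_n=0$. Thus $T[g]=h_n$. $\blacksquare$

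## 5. Remarks

1. The first correction is $\Phi_1\gamma=-2P(\gamma)$, where $P$ is the Schouten tensor. In dimension four it is the only correction, so $T[g]=\operatorname{tf}h_3(-2P(\gamma),\bar g)$.

2. Properties (a)–(c) do not determine $T$ uniquely. As noted in [BG], one can add the trace-free part of the $(d-1)$st power of the trace-free second fundamental form. We do not claim that (2) has the same lower-order terms as the variational tensor of [BG].
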